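\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{{\rm E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\gen}{\mathsf{A}}
\newcommand{\aaa}{\mathbb{A}}
\newcommand{\ddd}{\mathbb{D}}
\newcommand{\eee}{\mathbb{E}}
\newcommand{\fff}{\mathbb{F}}
\newcommand{\hhh}{\mathbb{H}}
\newcommand{\ppp}{\mathbb{P}}
\newcommand{\uuu}{\mathbb{U}}
\newcommand{\vvv}{\mathbb{V}}
\newcommand{\xxx}{\mathbb{X}}
\newcommand{\AQH}{\mathcal{Q}}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Infinitesimal generators for quadratic harnesses]
{Infinitesimal generators for quadratic harnesses with and without moments}
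\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve in closed form the commutation equation of Bryc and Weso\l owski for the infinitesimal generator of a quadratic harness, without their assumption $\gamma=-\sigma\tau$. We then go beyond polynomial processes, to the range $|1-\gamma|<2\sqrt{\sigma\tau}$. Whenever the conditional variance is given by a positive definite form, we construct a Markov quadratic harness, which has only finitely many moments, and we compute its generator explicitly. On a part of this range, which includes all cases with $\sigma\tau\le 1/4$, we prove that the process is unique.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the infinitesimal generators of quadratic harnesses, a family of processes with linear regressions and quadratic conditional variances that depends on five parameters $\eta,\theta,\sigma,\tau,\gamma$. Bryc and Weso\l owski \cite{BW15} reduced the search for the generator to a commutation equation between linear maps of polynomials, and their main theorem solves this equation in the free case $\gamma=-\sigma\tau$, $\sigma\tau\neq1$.

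We improve their theorem in two steps. Theorem \ref{T-poly} removes the restriction on $\gamma$. Our main results, Theorems \ref{T-main} and \ref{T-uniq}, identify the generator in an open set of parameters where the process has only finitely many moments, so that its transition operators do not act on the space of polynomials. We therefore need both the probabilistic and the algebraic notion of a quadratic harness, and we start by recalling them.

\subsection{Markov quadratic harnesses}
For $\eta,\theta,\gamma\in\RR$ and $\sigma,\tau\ge0$ put
\[
K(\xi,\zeta)=1+\theta\xi+\eta\zeta+\tau\xi^2+\sigma\zeta^2-(1-\gamma)\xi\zeta ,
\]
\[
K_0(x)=1+\eta x+\sigma x^2,\qquad \kappa_t=\tau+(1-\gamma)t+\sigma t^2,
\]
and, for $0\le s<u$,
\[
K_{s,u}(x,y)=\frac{1}{u(1+\sigma s)+\tau-\gamma s}\,
K\Big(\frac{y-x}{u-s},\frac{ux-sy}{u-s}\Big).
\]
The following form of the conditional variance comes from \cite[Theorem 2.2]{BMW}.

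\begin{definition}
A \emph{Markov quadratic harness} is a square-integrable Markov process $(X_t)_{t\ge0}$ with $\E X_t=0$ and $\E(X_sX_t)=\min\{s,t\}$ such that for $0\le s<t<u$
\begin{equation}\label{two-sided}
\begin{split}
\E(X_t|X_s,X_u)&=\frac{u-t}{u-s}X_s+\frac{t-s}{u-s}X_u,\\
\Var(X_t|X_s,X_u)&=(u-t)(t-s)K_{s,u}(X_s,X_u).
\end{split}
\end{equation}
\end{definition}

Since $X_0=0$ and $X_u/u\to0$ in $L^2$ as $u\to\infty$, for $0\le s<t$ we also have
\begin{align}
\E(X_t|X_s)&=X_s,& \Var(X_t|X_s)&=\frac{t-s}{1+\sigma s}K_0(X_s),\label{forward}\\
\E(X_s|X_t)&=\frac stX_t,& \Var(X_s|X_t)&=\frac{s(t-s)}{t+\tau}
\Big(1+\theta\frac{X_t}{t}+\tau\frac{X_t^2}{t^2}\Big).\label{backward}
\end{align}

\subsection{Polynomial quadratic harnesses}
Let $\AQH$ be the algebra of linear maps of the space of polynomials in $x$. As in \cite{BW15}, a map is identified with the sequence of its values at $1,x,x^2,\dots$. Thus $\eee=(1,x,x^2,\dots)$ is the identity, $\fff=(x,x^2,\dots)$ is multiplication by $x$, and $\ddd=(0,1,x,\dots)$ is a left inverse of $\fff$.

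\begin{definition}[{\cite[Definition 1.4]{BW15}}]
A \emph{polynomial quadratic harness} is a family of degree-preserving maps $\ppp_{s,t}\in\AQH$, $0\le s\le t$, which fix the polynomials $1$ and $x$, satisfy $\ppp_{s,t}\ppp_{t,u}=\ppp_{s,u}$, and for which there is $\xxx\in\AQH$ with
\[
\ppp_{0,t}\fff=(\fff+t\xxx)\ppp_{0,t},\qquad
\xxx\fff-\gamma\fff\xxx=\eee+\eta\fff+\theta\xxx+\sigma\fff^2+\tau\xxx^2 .
\]
\end{definition}

\subsection{Infinitesimal generator}
A polynomial quadratic harness has the generator $\aaa_t=\lim_{h\to0^+}(\ppp_{t-h,t}-\eee)/h$. By \cite[Theorem 2.1, Remark 2.2 and Section 3.2]{BW15}, the map $\hhh_t=\aaa_t\fff-\fff\aaa_t$ annihilates constants, raises the degree by at most one, and satisfies a commutation equation which can be rearranged as
\begin{equation}\label{comm}
\hhh_t\big((1+\sigma t)\fff-\kappa_t\hhh_t\big)
=K_0(\fff)+\big((\theta-\eta t)\eee+(\gamma-\sigma t)\fff\big)\hhh_t .
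\end{equation}
The generator is recovered from
\begin{equation}\label{H2A}
\aaa_t=\sum_{k=0}^\infty\fff^k\hhh_t\ddd^{k+1}.
\end{equation}
For a Markov process with transition probabilities $P_{s,u}(x,dy)$ we use the pointwise generator
\begin{equation}\label{def-gen}
\gen_t(f)(x)=\lim\frac1{u-s}\int\big(f(y)-f(x)\big)P_{s,u}(x,dy),
\end{equation}
where $0\le s\le t\le u$ and $u-s\to0^+$. This covers both the left and the right generator.

Generators are known for $\eta=\sigma=0$ from \cite{BW14}, for $\gamma=-\sigma\tau$ from \cite[Theorem 2.5]{BW15}, and for $\sigma=0$, $|\gamma|\le1$ from the work of Weso\l owski and Zi\k{e}ba \cite{WZ}, where the answer is expressed through a three-term recurrence. To our knowledge, Zi\k{e}ba's thesis \cite{Z} extends the last result to $\sigma\tau<1$, $-1\le\gamma\le1-2\sqrt{\sigma\tau}$; we have not been able to consult its text, and we do not use it. In these ranges Theorem \ref{T-poly} only gives a different formula with a short proof. All these results concern processes with moments of all orders.

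Markov quadratic harnesses with $\sigma\tau>0$ were constructed, under restrictions on the other parameters, for $\gamma<1-2\sqrt{\sigma\tau}$ in \cite{BW10}, for $\gamma=1-2\sqrt{\sigma\tau}$ in \cite{Bbeta}, and for $\gamma=1+2\sqrt{\sigma\tau}$ in \cite{BW12}. Theorems \ref{T-main} and \ref{T-uniq} deal with the interval in between,
\[
1-2\sqrt{\sigma\tau}<\gamma<1+2\sqrt{\sigma\tau},
\]
for which we know of no earlier general construction, generator or uniqueness theorem.

\section{Infinitesimal generators beyond the free case}

Our first result solves \eqref{comm}. This is a Riccati equation, and we use the classical device of writing its solution as a quotient of the two components of a solution of a linear system. For fixed $t>0$ define polynomials $V_n,U_n$ by
\[
\begin{pmatrix}V_n(x)\\U_n(x)\end{pmatrix}=\mathsf M(x)^n\begin{pmatrix}1\\0\end{pmatrix},
\qquad
\mathsf M(x)=\begin{pmatrix}(1+\sigma t)x&-\kappa_tK_0(x)\\
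1&\theta-\eta t+(\gamma-\sigma t)x\end{pmatrix},
\]
and let $\vvv_t=(V_0,V_1,\dots)$, $\uuu_t=(U_0,U_1,\dots)$.

\begin{theorem}\label{T-poly}
For every polynomial quadratic harness with $(\sigma\tau,\gamma)\ne(1,-1)$ and every $t>0$, the element $\vvv_t$ is invertible, $\hhh_t=K_0(\fff)\uuu_t\vvv_t^{-1}$, and
\[
\aaa_t=(\eee+\eta\fff+\sigma\fff^2)\sum_{k=0}^\infty\fff^k\,\uuu_t\vvv_t^{-1}\ddd^{k+1}.
\]
\end{theorem}

\begin{proof}
We claim that
\begin{equation}\label{HV}
\hhh_t(V_n)=K_0U_n,\qquad n\ge0 .
\end{equation}
Both sides vanish for $n=0$. If \eqref{HV} holds for $n$, then $V_{n+1}=((1+\sigma t)\fff-\kappa_t\hhh_t)(V_n)$, so \eqref{comm} gives
\[
\hhh_t(V_{n+1})=K_0V_n+(\theta-\eta t+(\gamma-\sigma t)x)K_0U_n=K_0U_{n+1}.
\]

In view of \eqref{H2A}, it remains to show that $\deg V_n=n$. By induction, $\deg V_n\le n$ and $\deg U_n\le n-1$. The coefficient $a_n$ of $x^n$ in $V_n$ and the coefficient $b_n$ of $x^{n-1}$ in $U_n$ form the first column of $M^n$, where
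\[
M=\begin{pmatrix}1+\sigma t&-\sigma\kappa_t\\1&\gamma-\sigma t\end{pmatrix},
\qquad \det M=\gamma+\sigma\tau,\quad \operatorname{tr}M=1+\gamma .
\]
If $\sigma=0$ then $a_n=1$. Suppose that $\sigma>0$ and $a_n=0$ for some $n\geq1$. Then the left side of \eqref{HV} has degree at most $n$, so $b_n=0$ and $M$ is singular. Thus $\gamma=-\sigma\tau\ne-1$ and $M^n=(1+\gamma)^{n-1}M$. This gives $a_n=(1+\gamma)^{n-1}(1+\sigma t)\ne0$, a contradiction.
\end{proof}

In Section \ref{S-free} we deduce \cite[Theorem 2.5]{BW15} from Theorem \ref{T-poly}.

Our main results concern the case when $K$ is \emph{positive definite}. By this we mean that its quadratic part is positive definite and its minimum $k_*=K(\xi_*,\zeta_*)$ is positive. Explicitly,
\begin{equation}\label{PD}
(1-\gamma)^2<4\sigma\tau,\qquad
\sigma\theta^2+\tau\eta^2+(1-\gamma)\eta\theta<4\sigma\tau-(1-\gamma)^2 .
\end{equation}
Let $\Delta=\sqrt{\sigma\tau-(1-\gamma)^2/4}$, and define angles $\Theta,\omega\in(0,\pi)$ and $\phi_t\in[0,\Theta)$ by
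\[
\tfrac{1-\gamma}2+i\Delta=\sqrt{\sigma\tau}\,e^{i\Theta},\qquad
\tfrac{1+\gamma}2+i\Delta=\sqrt{\gamma+\sigma\tau}\,e^{i\omega},\qquad
\sqrt\tau+t\sqrt\sigma\, e^{i\Theta}=\sqrt{\kappa_t}\,e^{i\phi_t}.
\]
The triangle with vertices $0$, $1$, $\sqrt{\sigma\tau}e^{i\Theta}$ has angle $\Theta$ at $0$ and angle $\omega$ at $1$, so $\Theta+\omega<\pi$. The map $t\mapsto\phi_t$ is an increasing bijection of $[0,\infty)$ onto $[0,\Theta)$. Put
\[
T_t(x)=\frac{\Delta\,(x-\zeta_*-t\xi_*)}{\sqrt{k_*\kappa_t}},\qquad
y_0=T_0(0),\qquad y_\infty=-\frac{\Delta\,\xi_*}{\sqrt{k_*\sigma}} .
\]

We will also need the hyperbolic gamma function with periods $2\pi$ and $2\omega$. For $0<\Re z<2\pi+2\omega$ it is given by
\[
S(z)=\exp\int_0^\infty\Big(\frac{\sinh((\pi+\omega-z)r)}{2\sinh(\pi r)\sinh(\omega r)}
-\frac{\pi+\omega-z}{2\pi\omega r}\Big)\frac{dr}r .
\]
Write $\hat x=\arsinh x$. For $0<\alpha<\pi+\omega$ and $x,y\in\RR$ define the continuous, symmetric and strictly positive kernel
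\begin{equation}\label{def-W}
W_\alpha(x,y)=\frac{\big|S(\alpha+i(\hat y-\hat x))\,S(\alpha+\pi+i(\hat y+\hat x))\big|^2}
{\sqrt{\pi\omega}\,S(2\alpha)} .
\end{equation}
Finally, let
\[
h_t(x)=W_{\Theta-\phi_t}(T_t(x),y_\infty),\qquad
\psi_t(x)=\frac\pi{2\omega}\arsinh T_t(x).
\]

\begin{theorem}\label{T-main}
Assume \eqref{PD}.
\begin{enumerate}
\item[(i)] The functions
\begin{equation}\label{def-p}
p_{s,t}(x,y)=\frac{\Delta}{\sqrt{k_*\kappa_t}}\,
W_{\phi_t-\phi_s}\big(T_s(x),T_t(y)\big)\frac{h_t(y)}{h_s(x)},\qquad 0\le s<t,
\end{equation}
are transition densities on $\RR$. The corresponding process with $X_0=0$ is a Markov quadratic harness with parameters $\eta,\theta,\sigma,\tau,\gamma$.
\item[(ii)] For $t,p>0$ we have $\E|X_t|^p<\infty$ if and only if $p<1+(\pi-\Theta)/\omega$.
\item[(iii)] For $t\ge0$ and $x\in\RR$ the formula
\begin{equation}\label{def-nu}
\frac{1+\eta x+\sigma x^2}{1+\sigma t}\,\nu_{x,t}(dy)
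=\frac{\Delta}{2\omega\kappa_t}\,\frac{y-x}{\sinh(\psi_t(y)-\psi_t(x))}\,
\frac{h_t(y)}{h_t(x)}\,dy
\end{equation}
defines a probability measure $\nu_{x,t}$, and the generator \eqref{def-gen} is
\begin{equation}\label{gen}
\gen_t(f)(x)=\frac{1+\eta x+\sigma x^2}{1+\sigma t}
\int\frac{\partial}{\partial x}\Big(\frac{f(y)-f(x)}{y-x}\Big)\nu_{x,t}(dy).
\end{equation}
This holds for every Borel function $f$, differentiable at $x$, for which the integrand is bounded in $y\neq x$. In particular, it holds whenever $f''$ exists and is bounded.
\end{enumerate}
\end{theorem}

Note that there is no restriction on the size of $\sigma\tau$. By (ii), the usual proof of uniqueness through the moment problem is not available. The next result shows that, for $\sigma\tau$ not too large, \eqref{gen} is nevertheless the generator of every Markov quadratic harness with the given parameters.

\begin{theorem}\label{T-uniq}
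Assume \eqref{PD} and
\begin{equation}\label{U}
\gamma>0,\qquad \sigma\tau<\min\Big\{1,\frac{1+\gamma^2}2\Big\}.
\end{equation}
Then every Markov quadratic harness with parameters $\eta,\theta,\sigma,\tau,\gamma$ has the same finite-dimensional distributions as the process in Theorem \ref{T-main}.
\end{theorem}

Under \eqref{PD}, condition \eqref{U} is automatic if $\sigma\tau\le1/4$, and also if $\sigma\tau<1$ and $\gamma\ge1$. It cannot simply be dropped: Section \ref{S-non} gives an example of non-uniqueness for every value $\sigma\tau>1$. We do not know whether uniqueness holds under \eqref{PD} for all $\sigma\tau\le1$, and we make no claim about Markov processes for which only the first inequality in \eqref{PD} holds.

\section{Proof of Theorem \ref{T-main}}

We first pass to the time variable $\phi_t$, in which the conditional moments depend on $\omega$ only. We then show that the kernels $W_\alpha$ compose additively in $\alpha$, and from this we read off the process and its generator. The scheme of building a quadratic harness from a beta integral, and of computing its conditional moments by shifting the parameters, is taken from \cite{BW10,Bbeta}.

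\subsection{Part I of proof: change of time and scale}
For $0<\alpha<\pi-\omega$ let
\[
Q_\alpha(x,y)=x^2+y^2-2xy\cos\alpha+\sin^2\alpha,\qquad
q_\alpha(x,y)=\frac{Q_\alpha(x,y)}{\sin\alpha\,\sin(\alpha+\omega)} .
\]
Both functions are positive on $\RR^2$. A \emph{sinusoid} is a function $L(\phi)=A\cos\phi+B\sin\phi$ with real or complex $A,B$. It is determined by its values at two points whose distance is in $(0,\pi)$, and
\begin{equation}\label{sinusoid}
Q_\alpha\big(L(\phi),L(\phi+\alpha)\big)=(1+A^2+B^2)\sin^2\alpha .
\end{equation}
We will also use
\begin{equation}\label{trig}
\sin(\alpha+\omega)\sin(\alpha+\beta)-\sin\beta\sin\omega=\sin\alpha\sin(\alpha+\beta+\omega).
\end{equation}

For $\alpha,\beta>0$ with $\alpha+\beta<\pi-\omega$ and for complex $x,z$, put
\begin{equation}\label{m-v}
m=\frac{x\sin\beta+z\sin\alpha}{\sin(\alpha+\beta)},\qquad
\mathsf v=\frac{\sin\omega\sin\alpha\sin\beta}{\sin(\alpha+\beta)}\,q_{\alpha+\beta}(x,z).
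\end{equation}
Then for all $y$
\begin{equation}\label{key}
\sin\alpha\sin(\alpha+\omega)\big(q_\alpha(x,y)-q_{\alpha+\beta}(x,z)\big)
=(y-m)^2-\mathsf v+2(m-x\cos\alpha)(y-m).
\end{equation}
Indeed, this is Taylor's formula at $y=m$. The constant term is computed from \eqref{sinusoid} and \eqref{trig}, since $x,m,z$ are the values of one sinusoid at $0,\alpha,\alpha+\beta$. Interchanging $(x,\alpha)$ and $(z,\beta)$ gives a second identity of the form \eqref{key}, with the same $m$ and $\mathsf v$.

Given a process $(X_t)$ with $X_0=0$, define $(Y_a)_{0\le a\le\Theta}$ by
\begin{equation}\label{X2Y}
Y_{\phi_t}=T_t(X_t),\qquad Y_\Theta=y_\infty .
\end{equation}
In particular $Y_0=y_0$. For $a<b$, the sinusoid through $(a,Y_a)$ and $(b,Y_b)$ is
\[
L_{a,b}(\phi)=\frac{Y_a\sin(b-\phi)+Y_b\sin(\phi-a)}{\sin(b-a)},\qquad\phi\in\RR .
\]

\begin{lemma}\label{L-time}
A square-integrable Markov process with $X_0=0$ is a Markov quadratic harness if and only if for all $0\le a<c<b\le\Theta$
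\begin{equation}\label{angular}
\begin{split}
\E(Y_c|Y_a,Y_b)&=L_{a,b}(c),\\
\Var(Y_c|Y_a,Y_b)&=\frac{\sin\omega\sin(c-a)\sin(b-c)}{\sin(b-a)}\,q_{b-a}(Y_a,Y_b).
\end{split}
\end{equation}
Moreover, for $0\le s<u$,
\begin{equation}\label{q2K}
\begin{split}
q_{\phi_u-\phi_s}\big(T_s(x),T_u(y)\big)&=\frac{\Delta}{k_*\sin\omega}\,(u-s)K_{s,u}(x,y),\\
q_{\Theta-\phi_s}\big(T_s(x),y_\infty\big)&=\frac{\Delta}{k_*\sin\omega}\,\frac{K_0(x)}{1+\sigma s}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We have $\cot\omega=(1+\gamma)/(2\Delta)$ and
\[
\sqrt{\kappa_s\kappa_u}\,e^{i(\phi_u-\phi_s)}=\tau+\sigma su+\tfrac{1-\gamma}2(s+u)+i\Delta(u-s).
\]
Therefore
\begin{equation}\label{sines}
\sin(\phi_u-\phi_s)=\frac{\Delta(u-s)}{\sqrt{\kappa_s\kappa_u}},\qquad
\frac{\sin(\phi_u-\phi_s+\omega)}{\sin\omega}=\frac{u(1+\sigma s)+\tau-\gamma s}{\sqrt{\kappa_s\kappa_u}} .
\end{equation}
Every sinusoid satisfies $\sqrt{\kappa_t}L(\phi_t)=\sqrt\tau L(0)+t\sqrt\sigma L(\Theta)$. So straight lines are transformed into sinusoids: $T_t(\zeta+t\xi)=L(\phi_t)$, where
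\[
L(0)=\frac{\Delta(\zeta-\zeta_*)}{\sqrt{k_*\tau}},\qquad
L(\Theta)=\frac{\Delta(\xi-\xi_*)}{\sqrt{k_*\sigma}} .
\]
Horizontal lines correspond to $L(\Theta)=y_\infty$. Expanding $K$ about its minimum and using $\Delta=\sqrt{\sigma\tau}\sin\Theta$, we get
\[
K(\xi,\zeta)=k_*\frac{Q_\Theta(L(0),L(\Theta))}{\sin^2\Theta}=k_*(1+A^2+B^2).
\]
Apply this to the line through $(s,x)$ and $(u,y)$. Then \eqref{sinusoid} and \eqref{sines} give the first formula in \eqref{q2K}, and the second follows as $u\to\infty$.

By \eqref{sines} and \eqref{q2K}, condition \eqref{angular} for $(a,c,b)=(\phi_s,\phi_t,\phi_u)$ is exactly \eqref{two-sided}, and for $(a,c,b)=(\phi_s,\phi_t,\Theta)$ it is exactly \eqref{forward}. Finally, \eqref{forward} and $X_0=0$ imply $\E X_t=0$ and $\E(X_sX_t)=\min\{s,t\}$.
\end{proof}

\subsection{Part II of proof: the kernels $W_\alpha$}
We use the following properties of $S$, see \cite[Section III]{R97}. It extends to a meromorphic function with poles at $-2\pi j-2\omega k$ and zeros at $2\pi(j+1)+2\omega(k+1)$, where $j,k=0,1,\dots$. It satisfies $S(\bar z)=\overline{S(z)}$, $S(2\omega)=\sqrt{\omega/\pi}$, and
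\begin{equation}\label{S-eq}
\begin{gathered}
S(z+2\omega)=2\sin\frac z2\;S(z),\qquad S(z+2\pi)=2\sin\frac{\pi z}{2\omega}\;S(z),\\
S(z)S(2\pi+2\omega-z)=1 .
\end{gathered}
\end{equation}
As $b\to\pm\infty$ we have $|S(a+ib)|\asymp\exp(-(\pi+\omega-a)|b|/(4\omega))$, locally uniformly in $a\in\RR$.

Write $S(g\pm z)=S(g+z)S(g-z)$. The hyperbolic Askey--Wilson integral of Ruijsenaars \cite{R03} and Stokman \cite{St} states that if $\Re g_j>0$ and $\Re(g_1+\dots+g_4)<2\pi+2\omega$, then
\begin{equation}\label{AW}
\int_{-i\infty}^{i\infty}\sin\lambda\,\sin\frac{\pi\lambda}\omega\,
\prod_{j=1}^4S(g_j\pm\lambda)\,\frac{d\lambda}i
=-\sqrt{\pi\omega}\;\frac{\prod_{j<k}S(g_j+g_k)}{S(g_1+g_2+g_3+g_4)} .
\end{equation}
This is the form given in \cite[formula (63)]{SS}, with $\gamma^{(2)}=S$, after the substitution $1/S(\pm2\lambda)=-4\sin\lambda\sin(\pi\lambda/\omega)$, which follows from \eqref{S-eq}.

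For real $x$ and complex $\alpha,v$ let
\[
J_\alpha(x,v)=S\big(\alpha\pm i(v-\hat x)\big)\,S\big(\alpha+\pi\pm i(v+\hat x)\big),
\]
so that the numerator in \eqref{def-W} is $J_\alpha(x,\hat y)$. Locally uniformly in $\alpha$, $x$ and $\Im v$,
\begin{equation}\label{J-tail}
|J_\alpha(x,v)|\asymp\exp\Big(-\Big(1+\frac{\pi-2\Re\alpha}{2\omega}\Big)|\Re v|\Big)
\quad\text{as }|\Re v|\to\infty .
\end{equation}

\begin{lemma}\label{L-W}
For $\alpha,\beta>0$ and $x,y,z\in\RR$ we have
\begin{align}
\int_\RR W_\alpha(x,y)W_\beta(y,z)\,dy&=W_{\alpha+\beta}(x,z)&&\text{if }\alpha+\beta<\pi+\omega,\label{conv}\\
q_\alpha(x,y)W_\alpha(x,y)&=W_{\alpha+2\omega}(x,y)&&\text{if }\alpha<\pi-\omega,\label{shift}
\end{align}
and, for $y\ne x$,
\begin{equation}\label{W2}
W_{2\omega}(x,y)=\frac{y-x}{2\omega\sin\omega\,\sinh\frac{\pi(\hat y-\hat x)}{2\omega}} .
\end{equation}
\end{lemma}

\begin{proof}
After the substitution $y=\sinh v$, identity \eqref{conv} becomes
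\begin{equation}\label{conv-J}
\int_\RR J_\alpha(x,v)J_\beta(z,v)\cosh v\,dv
=\sqrt{\pi\omega}\,\frac{S(2\alpha)S(2\beta)}{S(2\alpha+2\beta)}\,J_{\alpha+\beta}(x,\hat z).
\end{equation}
By \eqref{J-tail}, both sides are analytic in the convex domain $\Re\alpha>0$, $\Re\beta>0$, $\Re(\alpha+\beta)<\pi+\omega$. So it is enough to consider real $\alpha,\beta>\pi/2$ in this domain. Then the integrand has no poles in $|\Im v|\le\pi/2$, and we may move the contour to $\Im v=\pi/2$. Put $\lambda=iv+\pi/2$ and
\[
g_1=\alpha-\tfrac\pi2-i\hat x,\quad g_2=\alpha+\tfrac\pi2+i\hat x,\quad
g_3=\beta-\tfrac\pi2-i\hat z,\quad g_4=\beta+\tfrac\pi2+i\hat z .
\]
Now $\lambda$ runs over the imaginary axis, $\cosh v\,dv=\sin\lambda\,d\lambda/i$, and
\begin{align*}
J_\alpha(x,v)&=S(g_1+\lambda)S(g_1+2\pi-\lambda)S(g_2\pm\lambda)\\
&=2\sin\frac{\pi(g_1-\lambda)}{2\omega}\,S(g_1\pm\lambda)S(g_2\pm\lambda),
\end{align*}
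with a similar formula for $J_\beta(z,v)$. Since $\sin\lambda\prod_jS(g_j\pm\lambda)$ is odd, we may replace $4\sin\frac{\pi(g_1-\lambda)}{2\omega}\sin\frac{\pi(g_3-\lambda)}{2\omega}$ by its odd part $-2\sin\frac{\pi(g_1+g_3)}{2\omega}\sin\frac{\pi\lambda}\omega$. By \eqref{AW}, the integral equals
\[
2\sqrt{\pi\omega}\,\sin\frac{\pi(g_1+g_3)}{2\omega}\;\frac{\prod_{j<k}S(g_j+g_k)}{S(2\alpha+2\beta)} .
\]
Here $g_1+g_2=2\alpha$ and $g_3+g_4=2\beta$. By \eqref{S-eq}, twice the sine times $S(g_1+g_3)$ is $S(\alpha+\beta+\pi-i(\hat x+\hat z))$, which together with the three remaining factors makes up $J_{\alpha+\beta}(x,\hat z)$. This proves \eqref{conv-J}.

Formula \eqref{shift} follows from $S(2\alpha+4\omega)=4\sin\alpha\sin(\alpha+\omega)S(2\alpha)$ and
\[
\frac{J_{\alpha+2\omega}(x,\hat y)}{J_\alpha(x,\hat y)}
=4\big(\cosh(\hat y-\hat x)-\cos\alpha\big)\big(\cosh(\hat y+\hat x)+\cos\alpha\big)=4Q_\alpha(x,y).
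\]
Finally, \eqref{S-eq} gives $\sqrt{\pi\omega}\,S(4\omega)=2\omega\sin\omega$ and
\[
S(2\omega\pm ir)=\frac{\sinh(r/2)}{\sinh(\pi r/(2\omega))},\qquad S(\pi+2\omega\pm ir)=2\cosh\frac r2 .
\]
Since $2\sinh\frac{\hat y-\hat x}2\cosh\frac{\hat y+\hat x}2=y-x$, we get \eqref{W2}.
\end{proof}

\begin{lemma}\label{L-bridge}
Let $\alpha,\beta>0$, $\alpha+\beta<\pi-\omega$ and $x,z\in\RR$. A random variable $Y$ with density $W_\alpha(x,y)W_\beta(y,z)/W_{\alpha+\beta}(x,z)$ has mean $m$ and variance $\mathsf v$ given by \eqref{m-v}.
\end{lemma}

\begin{proof}
By \eqref{shift} and \eqref{conv}, $\E q_\alpha(x,Y)=\E q_\beta(z,Y)=q_{\alpha+\beta}(x,z)$. In particular, $Y$ is square-integrable. The two versions of \eqref{key} now give
\[
2(m-x\cos\alpha)\E(Y-m)=\mathsf v-\E(Y-m)^2=2(m-z\cos\beta)\E(Y-m).
\]
Thus $\E Y=m$ for $(x,z)$ outside the line $x\cos\alpha=z\cos\beta$. By \eqref{J-tail} and dominated convergence, $\E Y$ is continuous in $(x,z)$. So $\E Y=m$ always, and then $\E(Y-m)^2=\mathsf v$.
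\end{proof}

\subsection{Part III of proof: the process and its generator}
By \eqref{conv},
\begin{equation}\label{Pi}
\Pi_{a,b}(x,dy)=\frac{W_{b-a}(x,y)W_{\Theta-b}(y,y_\infty)}{W_{\Theta-a}(x,y_\infty)}\,dy,
\qquad0\le a<b<\Theta,
\end{equation}
are probability kernels that satisfy the Chapman--Kolmogorov equations. Under \eqref{X2Y} they correspond to \eqref{def-p}. Let $(Y_a)$ be the Markov process with these kernels and with $Y_0=y_0$, $Y_\Theta=y_\infty$. For $0\le a<c<b\le\Theta$, the law of $Y_c$ given $Y_a=x$, $Y_b=z$ is the one in Lemma \ref{L-bridge}, with $\alpha=c-a$ and $\beta=b-c$. So \eqref{angular} holds, and (i) follows from Lemma \ref{L-time}.

By \eqref{J-tail}, for $0<c<\Theta$ the density of $Y_c$ is of exact order $|y|^{-2-(\pi-\Theta)/\omega}$ as $|y|\to\infty$. This proves (ii).

To prove (iii) we follow \cite{BW14} in looking at the transition probabilities weighted by $(y-x)^2/(u-s)$. By \eqref{W2}, the density on the right side of \eqref{def-nu} is
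\[
n(y)=\frac{k_*\sin\omega}{\sqrt{k_*\kappa_t}}\,W_{2\omega}\big(T_t(x),T_t(y)\big)\frac{h_t(y)}{h_t(x)} .
\]
Since $2\omega+\Theta-\phi_t<\pi+\omega$, formulas \eqref{conv}, \eqref{shift} and \eqref{q2K} give
\[
\int n(y)\,dy=\frac{k_*\sin\omega}\Delta\,q_{\Theta-\phi_t}(T_t(x),y_\infty)=\frac{K_0(x)}{1+\sigma t}.
\]
So $\nu_{x,t}$ is a probability measure. Now let $s,u\to t$. From \eqref{q2K} and \eqref{shift},
\[
(u-s)K_{s,u}(x,y)\,p_{s,u}(x,y)
=\frac{k_*\sin\omega}{\sqrt{k_*\kappa_u}}\,W_{\phi_u-\phi_s+2\omega}\big(T_s(x),T_u(y)\big)\frac{h_u(y)}{h_s(x)},
\]
which tends to $n(y)$. Directly from the definition, $(u-s)^2K_{s,u}(x,y)\to(y-x)^2$. Hence
\begin{equation}\label{limit}
\frac{(y-x)^2}{u-s}\,p_{s,u}(x,y)\to n(y),\qquad y\ne x .
\end{equation}
By Lemma \ref{L-bridge}, the mean and variance of $p_{s,u}(x,\cdot)$ are given by \eqref{forward} for every $x$. So the left side of \eqref{limit} has integral $K_0(x)/(1+\sigma s)$, which tends to $\int n$. By Scheff\'e's lemma, \eqref{limit} holds in $L^1(dy)$. Since the mean is $x$, the expression under the limit in \eqref{def-gen} equals
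\[
\int\frac{f(y)-f(x)-f'(x)(y-x)}{(y-x)^2}\cdot\frac{(y-x)^2}{u-s}\,p_{s,u}(x,y)\,dy .
\]
The first factor is the integrand of \eqref{gen}, which is bounded. This proves (iii) and completes the proof of Theorem \ref{T-main}. \qed

\section{Proof of Theorem \ref{T-uniq}}

The proof has four parts. We show that third moments are finite. We use them to derive an identity for conditional expectations of rational functions, which takes the place of the missing moments. We show that this identity determines the conditional law. This identifies the transitions to late times, and analytic continuation gives the rest.

In the triangle with vertices $0$, $1$, $\sqrt{\sigma\tau}e^{i\Theta}$, the sides opposite to the angles $\Theta$, $\omega$, $\pi-\Theta-\omega$ have lengths $\sqrt{\gamma+\sigma\tau}$, $\sqrt{\sigma\tau}$, $1$. Also, $\tan\omega=2\Delta/(1+\gamma)$. Thus \eqref{U} gives
\begin{equation}\label{U-angles}
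\omega<\Theta,\qquad\Theta+2\omega<\pi,\qquad\omega<\pi/4 .
\end{equation}

\subsection{Part I of proof: integrability}
The next proposition does not use \eqref{PD}. Bryc \cite[Theorem 1.1]{Bint} proved its conclusion for $p\le1/(240\sqrt{\sigma\tau})$ and asked for the optimal constant. According to \cite[Remark 1.2]{Bint}, the moment of order $2+1/\sqrt{\sigma\tau}$ can be infinite, so the range below is optimal.

\begin{proposition}\label{P-int}
Let $0<\sigma\tau<1$. If a square-integrable process satisfies \eqref{forward} and \eqref{backward}, then $\E|X_t|^p<\infty$ for all $t$ and all $0<p<2+1/\sqrt{\sigma\tau}$.
\end{proposition}

\begin{proof}
Put $\rho=\sqrt{\sigma\tau}$. We may assume that $3\le p<2+1/\rho$. For $M>0$ let $\chi(x)=\min\{|x|,M\}^{p-2}$ and $f(x)=x\chi(x)$. Then
\begin{equation}\label{HH}
\frac{f(y)-f(x)}{y-x}\le\frac{p-1}2\big(\chi(x)+\chi(y)\big),\qquad x\ne y .
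\end{equation}
Indeed, if $xy\le0$ or $|x|,|y|\ge M$, then the left side is a convex combination of $\chi(x)$ and $\chi(y)$. By symmetry we are left with $0<x<y$, $x<M$. For $y\le M$, \eqref{HH} is the trapezoid bound for the convex function $f'=(p-1)\chi$. For $y\geq M$ the left side is $\chi(M)+x(\chi(M)-\chi(x))/(y-x)$, which decreases in $y$, while the right side is constant.

For $s<t$, the conditional means in \eqref{forward} and \eqref{backward} give
\begin{align*}
\frac{t-s}t\,\E\big(X_t^2\chi(X_t)\big)&=\E\big((X_t-X_s)(f(X_t)-f(X_s))\big)\\
&\le\frac{p-1}2\,\E\big((X_t-X_s)^2(\chi(X_s)+\chi(X_t))\big).
\end{align*}
We evaluate the last expression using the conditional variances, multiply by $t/(t-s)$, and let $s\uparrow t$. Since $X_s\to X_t$ in $L^2$ and $\chi$ is bounded and continuous,
\[
\E\big(X_t^2\chi(X_t)\big)\le\frac{p-1}2\,
\E\Big(\chi(X_t)\Big(\frac{tK_0(X_t)}{1+\sigma t}+\frac{t^2+\theta tX_t+\tau X_t^2}{t+\tau}\Big)\Big).
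\]
For $t=\sqrt{\tau/\sigma}$, the coefficient of $X_t^2\chi(X_t)$ on the right is $(p-1)\rho/(1+\rho)<1$. Absorbing the linear term, we get $\E(X_t^2\chi(X_t))\le C\,\E\chi(X_t)$ with $C>0$ independent of $M$. Since $\chi(x)\le x^2\chi(x)/(2C)+(2C)^{(p-2)/2}$, the left side is bounded uniformly in $M$. So $\E|X_t|^p<\infty$ for this $t$. The other times follow by Jensen's inequality from $X_s=\E(X_t|X_s)$ and $X_u/u=\E(X_t/t|X_u)$ for $s<t<u$.
\end{proof}

\subsection{Part II of proof: an identity for rational functions}
From now on $(X_t)$ is any Markov quadratic harness whose parameters satisfy \eqref{PD} and \eqref{U}, and $(Y_a)$ is given by \eqref{X2Y}. Then \eqref{angular} holds, and $\E|Y_a|^3<\infty$ by Proposition \ref{P-int}. Below we compute mixed moments by conditioning in two different orders, as is done for polynomials in \cite{W93,BMW}.

\begin{lemma}\label{L-res}
Let $\omega<b<\Theta$ and $0\le a<b$. For $w=ir$ with $r>0$ large enough,
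\begin{equation}\label{res}
\E\Big(\frac{\big(w-L_{a,b}(b-\omega)\big)\big(w-L_{b,\Theta}(b+\omega)\big)}{Q_\omega(Y_b,w)}\,\Big|\,Y_a\Big)=1 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: choice of $w$.} We claim that there are $c_0\in(0,b)$ and $r_0>1$ such that
\begin{equation}\label{dominate}
|q_{b+\omega-c}(y,ir)|>q_c(y_0,y)\qquad\text{for }c\in[c_0,b],\ r\ge r_0,\ y\in\RR .
\end{equation}
Write $\delta=b+\omega-c$. By \eqref{U-angles},
\[
\sin b\sin(b+\omega)-\sin\omega\sin2\omega=\sin(b-\omega)\sin(b+2\omega)>0 .
\]
So we can choose $c_0$ and $\varrho<1$ such that for $c\in[c_0,b]$ we have $\delta\le\pi/4$ and $\sin\delta\sin(\delta+\omega)\le\varrho\sin c\sin(c+\omega)$. Then for $r>1$
\begin{equation}\label{Q-lower}
\begin{split}
|Q_\delta(y,ir)|^2&=y^4+2y^2(r^2\cos2\delta+\sin^2\delta)+(r^2-\sin^2\delta)^2\\
&\ge y^4+(r^2-1)^2 ,
\end{split}
\end{equation}
while $Q_c(y_0,y)\le(|y|+|y_0|)^2+1$. Hence $|Q_\delta(y,ir)|>\varrho\, Q_c(y_0,y)$ for all $y$ once $r$ is large. This proves \eqref{dominate}. Fix $w=ir$ with $r\ge r_0$.

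\emph{Step 2: the error is a martingale.} Let $G=(w-L_{b,\Theta}(b+\omega))/Q_\omega(Y_b,w)$. This is a function of $Y_b$, and $G$ and $Y_bG$ are bounded by \eqref{Q-lower}. We have to show that
\[
R_c=1-\E\big((w-L_{c,b}(b-\omega))\,G\,\big|\,Y_c\big)
\]
vanishes for $0\le c<b$. Note that $|R_c|\le C_c(1+|Y_c|)$, so all products below are integrable. By \eqref{angular}, for $a<c<b$ both $L_{a,c}(\phi)$ and $L_{c,b}(\phi)$ have conditional mean $L_{a,b}(\phi)$ given $Y_a,Y_b$. Together with the Markov property, this shows that $(R_c)$ is a square-integrable martingale in the filtration of $Y$.

\emph{Step 3: a linear relation.} We show that for $0\le a<c<b$
\begin{equation}\label{R1}
\E\big((w-L_{a,c}(b+\omega))R_c\,\big|\,Y_a\big)=0 .
\end{equation}
Let $Z=L_{a,b}'(b)$, so that $L_{a,b}(b\pm\omega)=Y_b\cos\omega\pm Z\sin\omega$. The coefficients of $Y_c$ in $L_{a,c}(b+\omega)$ and in $L_{c,b}(b-\omega)$ are $\sin(b-a+\omega)/\sin(c-a)$ and $\sin\omega/\sin(b-c)$. By \eqref{angular} and \eqref{sinusoid}, the covariance of these two variables given $Y_a,Y_b$ is $(1+Y_b^2+Z^2)\sin^2\omega$. Therefore
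\begin{multline*}
\E\big((w-L_{a,c}(b+\omega))(w-L_{c,b}(b-\omega))\,\big|\,Y_a,Y_b\big)\\
=(w-Y_b\cos\omega)^2-Z^2\sin^2\omega+(1+Y_b^2+Z^2)\sin^2\omega=Q_\omega(Y_b,w).
\end{multline*}
This cancels the denominator of $G$, so the left side of \eqref{R1} equals
\[
\E\big(L_{b,\Theta}(b+\omega)-L_{a,c}(b+\omega)\,\big|\,Y_a\big).
\]
As $Y_\Theta$ is constant, both terms have conditional mean $L_{a,\Theta}(b+\omega)$, and \eqref{R1} follows.

\emph{Step 4: a quadratic relation.} We show that for $0\le a<c<b$
\begin{equation}\label{R2}
\E\big(q_{c-a}(Y_a,Y_c)R_c\,\big|\,Y_a\big)=q_{b+\omega-a}(Y_a,w)\,R_a .
\end{equation}
Put $\alpha=c-a$ and $\beta=b+\omega-c$. Then $\alpha+\beta<\pi-\omega$ by \eqref{U-angles}. Let $m$ be given by \eqref{m-v} with $x=Y_a$, $z=w$. Then
\[
w-L_{a,c}(b+\omega)=-\frac{\sin(\alpha+\beta)}{\sin\alpha}(Y_c-m),
\]
so \eqref{R1} says that $\E((Y_c-m)R_c|Y_a)=0$.

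Take $a'\in(a,c)$ and let $\Xi=L_{a,a'}(c)\,(w-L_{a',c}(b+\omega))$. By \eqref{R1} for the pair $(a',c)$ and the Markov property, $\E(\Xi R_c|Y_a)=0$. The coefficients of $Y_{a'}$ in the two factors of $\Xi$ are $\sin\alpha/\sin(a'-a)$ and $\sin\beta/\sin(c-a')$, so \eqref{angular} gives
\[
\E(\Xi|Y_a,Y_c)=-\frac{\sin(\alpha+\beta)}{\sin\alpha}\,Y_c(Y_c-m)+\sin\omega\sin\beta\;q_\alpha(Y_a,Y_c).
\]
Since $R_c$ is a function of $Y_c$, we conclude that
\[
\E\big((Y_c-m)^2R_c\,\big|\,Y_a\big)
=\frac{\sin\omega\sin\alpha\sin\beta}{\sin(\alpha+\beta)}\,\E\big(q_\alpha(Y_a,Y_c)R_c\,\big|\,Y_a\big).
\]
Now take \eqref{key} with $(x,y,z)=(Y_a,Y_c,w)$, multiply it by $R_c$, and condition on $Y_a$. If $N$ denotes the difference of the two sides of \eqref{R2}, the result is
\[
\sin\alpha\sin(\alpha+\omega)\,N=\frac{\sin\omega\sin\alpha\sin\beta}{\sin(\alpha+\beta)}\,N .
\]
The two coefficients are different by \eqref{trig}, so $N=0$.

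\emph{Step 5: the error vanishes.} Let $0<a<c<b$. From \eqref{angular} for the times $0<a<c$ and from \eqref{key} we get $\E(q_{c-a}(Y_a,Y_c)|Y_c)=q_c(y_0,Y_c)$. Since $q_{c-a}>0$ on $\RR^2$, \eqref{R2} implies
\[
\E\big|q_{b+\omega-a}(Y_a,w)R_a\big|\le\E\big(q_c(y_0,Y_c)|R_c|\big)<\infty .
\]
Let $c\in[c_0,b)$ be a continuity point of the nondecreasing function $c\mapsto\E|R_c|^2$. Then $(Y_a,R_a)\to(Y_c,R_c)$ in $L^2$ as $a\uparrow c$, and Fatou's lemma gives
\[
\E\big(|q_{b+\omega-c}(Y_c,w)|\,|R_c|\big)\le\E\big(q_c(y_0,Y_c)|R_c|\big).
\]
By \eqref{dominate}, $R_c=0$. There are such points $c$ arbitrarily close to $b$, so by the martingale property $R_a=0$ for all $a<b$.
\end{proof}

\subsection{Part III of proof: a difference equation for the Cauchy--Stieltjes transform}
Let $\ell_\alpha(x,y,w)=w\sin\alpha-x\sin\omega-y\sin(\alpha-\omega)$. With $\alpha=b-a$ and $\beta=\Theta-b$, the numerator in \eqref{res} is
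\[
\frac{\ell_\alpha(Y_a,Y_b,w)\,\ell_\beta(y_\infty,Y_b,w)}{\sin\alpha\sin\beta}.
\]
The next lemma treats \eqref{res} as a Pearson-type equation, of the kind familiar from the theory of Askey--Wilson weights.

\begin{lemma}\label{L-Pearson}
Let $\alpha,\beta>0$, $\alpha+\beta<\pi$ and $x,z\in\RR$. Let $\mu$ be a finite signed measure on $\RR$ with $\int y^2|\mu|(dy)<\infty$ and $\int\mu(dy)=\int y\,\mu(dy)=0$. If
\[
\int\frac{\ell_\alpha(x,y,w)\,\ell_\beta(z,y,w)}{Q_\omega(y,w)}\,\mu(dy)=0
\]
for $w=ir$ and all large $r$, then $\mu=0$.
\end{lemma}

\begin{proof}
Since $\Im\sinh v=\cosh(\Re v)\sin(\Im v)$, the function
\[
\Gamma(v)=\int\frac{\mu(dy)}{\sinh v-y}=\frac1{\sinh^2v}\int\frac{y^2\,\mu(dy)}{\sinh v-y}
\]
is analytic in the strip $0<\Im v<\pi$, and it is $O(e^{-3|\Re v|})$ in every closed substrip.

For $w=\sinh v$ and $y_\pm=\sinh(v\pm i\omega)$ we have $Q_\omega(y,w)=(y-y_+)(y-y_-)$ and
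\[
\ell_\alpha(x,y_\pm,w)=\sin\omega\,\big(\sinh(v\mp i(\alpha-\omega))-x\big).
\]
Expand the integrand in the assumption into partial fractions in $y$. The constant term integrates to zero, and we obtain
\begin{multline}\label{Pearson}
\ell_\alpha(x,y_+,w)\ell_\beta(z,y_+,w)\,\Gamma(v+i\omega)\\
=\ell_\alpha(x,y_-,w)\ell_\beta(z,y_-,w)\,\Gamma(v-i\omega)
\end{multline}
for $\Im v=\pi/2$ and large $\Re v$. By analyticity, \eqref{Pearson} holds for $\omega<\Im v<\pi-\omega$.

On the other hand, with $\alpha'=\alpha-\omega$, the first equation in \eqref{S-eq} gives
\[
\frac{J_\alpha(x,v+i\omega)}{J_\alpha(x,v-i\omega)}
=\frac{\sin\frac{\alpha'-i(v-\hat x)}2\,\cos\frac{\alpha'-i(v+\hat x)}2}
{\sin\frac{\alpha'+i(v-\hat x)}2\,\cos\frac{\alpha'+i(v+\hat x)}2}
=-\frac{\sinh(v+i\alpha')-x}{\sinh(v-i\alpha')-x}.
\]
So $J(v)=J_\alpha(x,v)J_\beta(z,v)$ also solves \eqref{Pearson}, and $\Phi=\Gamma/J$ satisfies $\Phi(v+i\omega)=\Phi(v-i\omega)$.

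By symmetry we may assume that $\alpha\le\beta$. None of the eight factors of $J$ vanishes in the strip
\[
0<\Im v<\min\{\pi,\pi+2\omega-\beta\},
\]
so $\Phi$ is analytic there. This strip is wider than $2\omega$, so $\Phi$ extends to an entire function with period $2i\omega$, that is, to a Laurent series in $e^{\pi v/\omega}$. By \eqref{J-tail},
\[
|\Phi(v)|=O\Big(\exp\Big(\Big(\frac{\pi-\alpha-\beta}\omega-1\Big)|\Re v|\Big)\Big)
=o\big(e^{\pi|\Re v|/\omega}\big),
\]
so $\Phi$ is constant. The point $\hat x+i\alpha$ lies in the strip and is a pole of $J$, so the constant is $0$. Thus the Cauchy--Stieltjes transform of the real measure $\mu$ vanishes in the upper half-plane, and $\mu=0$.
\end{proof}

\subsection{Part IV of proof: the transition probabilities}
Let $P_{a,b}(x,dy)$ be a regular conditional law of $Y_b$ given $Y_a=x$. Since $Y$ is Markov and $Y_0=y_0$, it is enough to show that for $0\le a<b<\Theta$
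\begin{equation}\label{goal}
P_{a,b}(x,\cdot)=\Pi_{a,b}(x,\cdot)
\end{equation}
for almost all $x$ with respect to the law of $Y_a$, where $\Pi_{a,b}$ is given by \eqref{Pi}.

Suppose first that $b>\omega$. For almost all $x$, the measure $P_{a,b}(x,\cdot)$ satisfies identity \eqref{res} for all large rational $r$, hence by continuity for all large $r$. Lemma \ref{L-res} applies also to the process from Theorem \ref{T-main}. So $\Pi_{a,b}(x,\cdot)$ satisfies the same identity for $x=y_0$ if $a=0$, and for Lebesgue almost all $x$ if $a>0$. In the latter case it does so for all $x$, by continuity. The two measures have the same mean and finite second moments by \eqref{angular}. Lemma \ref{L-Pearson}, applied to their difference, gives \eqref{goal}.

Now let $a<c\le\omega$ and $\mu=P_{a,c}(x,\cdot)-\Pi_{a,c}(x,\cdot)$. By the case just proved and the Chapman--Kolmogorov equations, for almost all $x$ we have $\mu\Pi_{c,b}=0$ for all rational $b$ in the nonempty interval $(\omega,\Theta)$. This means that
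\[
\int\frac{J_{b-c}(z,\hat y)}{W_{\Theta-c}(y,y_\infty)}\,\mu(dy)=0
\]
for these $b$ and almost all $z$. By \eqref{J-tail}, the integrand is bounded in $y$, locally uniformly in $z\in\RR$ and in complex $b$ with $c<\Re b<\Theta$. So the integral is continuous in $z$ and analytic in $b$, and it vanishes identically. Hence $\mu\Pi_{c,b}=0$ for all $b\in(c,\Theta)$. By Lemma \ref{L-bridge}, $\Pi_{c,b}(y,\cdot)\to\delta_y$ weakly as $b\downarrow c$, so $\mu=0$. This completes the proof of Theorem \ref{T-uniq}. \qed

\section{Some special cases}

\subsection{Free quadratic harnesses}\label{S-free}
Let $\gamma=-\sigma\tau\ne-1$, and abbreviate $p=1+\sigma t$, $r=\gamma-\sigma t$, $\vartheta=\theta-\eta t$. Multiplying \eqref{HV} by $w^{-n-1}$ and summing, we get an identity of formal series in $1/w$,
\[
\hhh_t\Big(\frac{w-\vartheta-rx}{\det(w-\mathsf M(x))}\Big)=\frac{K_0(x)}{\det(w-\mathsf M(x))}.
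\]
The coefficient of $x^2$ in the determinant is $\gamma+\sigma\tau=0$. So the determinant equals $(w^2-\vartheta w+\kappa_t)(1-zx)$, where
\[
z=\frac{(1+\gamma)w-p\vartheta-\eta\kappa_t}{w^2-\vartheta w+\kappa_t}
\]
can be used as the formal variable in place of $1/w$. Since $\hhh_t$ annihilates constants,
\[
\hhh_t\Big(\frac1{1-zx}\Big)=\frac{K_0(x)}p\,\frac{z\varphi_t(z)}{1-zx},
\qquad\varphi_t(z)=\frac p{(w-\vartheta)z-r},\qquad\varphi_t(0)=1 .
\]
That is, $\hhh_t=p^{-1}K_0(\fff)\varphi_t(\ddd)\ddd$. Eliminating $w$ and using $\kappa_t=p(t+\tau)$, we get
\[
(t+\tau)(z^2+\eta z+\sigma)\varphi_t^2+(\vartheta z+r-p)\varphi_t+p=0 .
\]
Together with \eqref{H2A}, this is \cite[Theorem 2.5]{BW15}.

\subsection{An example with $\sigma\tau=1$}
Let $\eta=\theta=0$ and $\sigma=\tau=\gamma=1$, so that $K=1+\xi^2+\zeta^2$. Then $\Theta=\pi/2$, $\omega=\phi_1=\pi/4$ and $T_1(x)=x/\sqrt2$. From \eqref{S-eq},
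\[
W_\omega(x,y)=\frac{1}{2\omega\cosh\frac{\pi(\hat y-\hat x)}{2\omega}},
\]
so $h_1(x)=2/(\pi(1+x^2))$. The law of $X_1$ and the measure $\nu_{0,1}$ are, respectively,
\[
\frac{2\,dy}{\pi(1+y^2)^2}\qquad\text{and}\qquad\frac{2\,dy}{\pi(1+y^2)\sqrt{2+y^2}} .
\]

\subsection{An example of non-uniqueness}\label{S-non}
Let $\eta=\theta=0$, $\gamma=-1$ and $\sigma\tau>1$. Then \eqref{PD} holds, so Theorem \ref{T-main} gives a Markov quadratic harness with densities.

A second one is the $q$-Brownian motion with $q=-1$, compare \cite{BKS}. This is the process $X_t=\sqrt t\,\varepsilon_t$, where $(\varepsilon_t)_{t>0}$ is the symmetric Markov chain on $\{-1,1\}$ with $\E(\varepsilon_s\varepsilon_t)=\sqrt{s/t}$ for $s\le t$. Indeed, $\E(X_t|X_s,X_u)$ is an odd function of $(\varepsilon_s,\varepsilon_u)$, hence linear. By the covariances it equals $\zeta+t\xi$, where $r\mapsto\zeta+r\xi$ is the line through $(s,X_s)$ and $(u,X_u)$. Since $X_s^2=s$ and $X_u^2=u$, we have
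\[
(\zeta+r\xi)^2-r=\xi^2(r-s)(r-u)\qquad\text{for all }r.
\]
Taking $r=t$ gives $\Var(X_t|X_s,X_u)=(u-t)(t-s)\xi^2$. Comparing coefficients gives $\zeta^2=su\xi^2$ and $1-2\xi\zeta=(s+u)\xi^2$, so $K_{s,u}(X_s,X_u)=\xi^2$. Thus \eqref{two-sided} holds, and in this case the five parameters do not determine the process.

\end{document}
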